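\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\let\phi=\varphi

\begin{document}

\title{The Range of Homology and $K$-theory for Smale Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D20, 37C30, 46L80, 22A22}

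\begin{abstract}
We determine the range of Putnam's homology theory on mixing Smale spaces. Up to passing to a power of the dynamics, the only restrictions are a finiteness condition and the presence of a dominant eigenvalue in degree zero. We also determine which $C^*$-algebras come from the unstable groupoid of a mixing Wieler solenoid. Each of them comes from a solenoid of dimension at most three that satisfies the HK-conjecture. Finally, without passing to a power, we characterize the zeta functions of mixing Smale spaces. The results on homology and zeta functions also hold for locally maximal hyperbolic sets of smooth diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Matui's HK-conjecture \cite{Matui} compares two invariants of a minimal, essentially principal, ample groupoid $\G$. It asserts that $K_*(C^*_r(\G))\cong\bigoplus_i H_{2i+*}(\G)$. Scarparo \cite{Scarparo} disproved it, and Deeley \cite{Deeley} disproved it for principal groupoids using odometers built from flat manifolds. Chaiser \cite{Chaiser} showed that such odometers give counterexamples in every dimension from four on, and in no smaller dimension.

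The groupoids of Deeley and Chaiser are Morita equivalent to unstable groupoids of Smale spaces, and their homology is the homology that Putnam \cite{PutHom} defined for Smale spaces. So the two invariants of a Smale space can differ. This leaves a more basic problem.

\begin{ques}
Which groups occur as the homology of a mixing Smale space? Which $C^*$-algebras come from its unstable groupoid?
\end{ques}

For shifts of finite type both invariants reduce to Krieger's dimension group, and the range was described by Handelman \cite{Han1,Han2}. In general, the homology and the $K$-theory have finite rank \cite{PutHom,PY3}. Flat manifolds show that torsion can occur \cite{reu}. The closest earlier realization result is due to Haslehurst and Putnam \cite{HP}, whose Smale spaces have the dimension groups of two graphs as homology in two adjacent degrees. We know of no earlier description of the range in positive dimension.

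Write $H_k(X)$, $k\in\Z$, for Putnam's stable homology of a Smale space $(X,\phi)$, and $\alpha$ for the automorphism induced by $\phi^{-1}$. For a square integer matrix $B$, put $D(B)=\varinjlim(\Z^r,B)$, with the automorphism induced by $B$. An abelian group $M$ with an automorphism $\alpha$ is {\bf stationary} if there is a finitely generated subgroup $L$ with $\alpha L\subseteq L$ and $M=\bigcup_n\alpha^{-n}L$. A family $(M_k,\alpha_k)_{k\in\Z}$ of stationary groups has a {\bf dominant eigenvalue} $\lambda$ if $|\lambda|>1$, $\lambda$ is a simple eigenvalue of $\alpha_0$ on $M_0\otimes\C$, and all the remaining eigenvalues on $\bigoplus_kM_k\otimes\C$ have modulus less than $|\lambda|$.

\begin{mainthm}\label{thm:hom}
Let $(M_k,\alpha_k)_{k\in\Z}$ be abelian groups with automorphisms. The following are equivalent.
\begin{enumerate}[(a)]
\item There are $n\geq1$ and an infinite mixing Smale space $X$ with $(H_k(X),\alpha)\cong(M_k,\alpha_k^n)$ for all $k$.
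\item The groups are stationary, all but finitely many vanish, and the family has a dominant eigenvalue.
\end{enumerate}
If in addition $M_0$ is torsion-free and $M_k=0$ for $k<0$, then $X$ can be chosen to be a Wieler solenoid.
\end{mainthm}

Forgetting the automorphisms gives the exact range of the groups.

\begin{maincor}\label{cor:groups}
A sequence $(M_k)_{k\in\Z}$ is the homology of an infinite mixing Smale space if and only if almost all $M_k$ vanish and $M_k\cong F_k\oplus D(B_k)$, where each $F_k$ is finite, each $B_k$ is an integer matrix, and $B_0$ is primitive with spectral radius greater than one.
\end{maincor}

The HK-conjecture concerns the unstable groupoid $G^u$ when it is ample, that is, when $X$ is a Wieler solenoid. In this case we also find all the $C^*$-algebras. We call a $C^*$-algebra {\bf classifiable} if it is unital, simple, separable, nuclear, $\mathcal Z$-stable and satisfies the UCT.

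\begin{mainthm}\label{thm:K}
A classifiable $C^*$-algebra $A$ is stably isomorphic to $C^*_r(G^u)$ for some infinite mixing Wieler solenoid if and only if $A$ has a unique trace $\tau$ and
\[
K_0(A)\cong F_0\oplus D(B_0),\qquad K_1(A)\cong F_1\oplus D(B_1),
\]
with $F_i$ and $B_i$ as in Corollary \ref{cor:groups} and with $\tau$ positive on the positive cone of $D(B_0)$. The solenoid can be chosen to have dimension at most three and to satisfy the HK-conjecture.
\end{mainthm}

In particular, the $C^*$-algebras of the counterexamples in \cite{Deeley,Chaiser} also come from solenoids for which the conjecture holds.

The power in Theorem \ref{thm:hom} cannot simply be dropped, because Putnam's Lefschetz formula makes the alternating traces count periodic points. We do not determine the range of the automorphisms without passing to a power. For shifts of finite type that problem is the generalized spectral conjecture of Boyle and Handelman \cite{BH}. We do solve it at the level of traces.

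\begin{mainthm}\label{thm:zeta}
Let $(o_n)_{n\geq1}$ be nonnegative integers and put $N_n=\sum_{k\mid n}ko_k$. There is an infinite mixing Smale space with exactly $o_n$ orbits of length $n$, for every $n$, if and only if
\begin{enumerate}[(a)]
\item $\zeta(t)=\prod_n(1-t^n)^{-o_n}$ is a rational function, and
\item $N_n=\lambda^n+O(\mu^n)$ for some $1<\mu<\lambda$.
\end{enumerate}
The space can be chosen to be a Wieler solenoid of dimension at most one.
\end{mainthm}

Shifts of finite type give exactly the case in which $1/\zeta$ is a polynomial. This is the theorem of Kim, Ormes and Roush \cite{KOR}, which we use in the proof.

We build our Smale spaces from a finite graph whose edges carry finite coverings and contractions. One-sided systems of this kind are the topological automata of Nekrashevych \cite{Nek}, and two-sided ones are close to the hyperbolic systems of Ishii and Smillie \cite{IS}. With circles at the vertices they are close to the constructions of Katsura \cite{Katsura} and of \cite{HP}. In Proposition \ref{prop:compute} we show that the homology is the inductive limit of a sum of transfer operators. This extends the formulas for odometers in \cite{Scarparo,Deeley}; compare also \cite{MS}. The main new point, in Lemmas \ref{lem:W} and \ref{lem:isolate}, is that the terms of this sum can be made to cancel everywhere except on a chosen summand, which may be torsion and may lie in any degree. The dominant eigenvalue provides enough edges to do so.

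The necessary conditions are proved in Section \ref{sec:smale}, and the realization theorems in Sections \ref{sec:real} and \ref{sec:zeta}. In Section \ref{sec:smooth} we show that every Smale space is a locally maximal hyperbolic set, so that our results also apply to smooth dynamics.

\section{Smale Spaces}\label{sec:smale}

A {\bf Smale space} is an expansive homeomorphism $\phi$ of a compact metric space $X$ with the following property. For every $\epsilon>0$, any two sufficiently close points $x,y$ admit a point $z$ with $d(\phi^nz,\phi^nx)\leq\epsilon$ and $d(\phi^{-n}z,\phi^{-n}y)\leq\epsilon$ for all $n\geq0$. After a change of metric this agrees with Ruelle's definition \cite{Fried,Ombach}. A {\bf Wieler solenoid} is a Smale space with totally disconnected stable sets \cite{Wieler}. The {\bf unstable groupoid} $G^u$ is the relation $d(\phi^{-n}x,\phi^{-n}y)\to0$, restricted to the stable classes of a periodic orbit.

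We use the following facts about an infinite mixing Smale space.
\begin{enumerate}
\item The group $H_k(X)$ is naturally isomorphic to the Crainic--Moerdijk homology $H_k(G^u)$ \cite{PY3}. The number of fixed points of $\phi^n$ is $\sum_k(-1)^k\Tr(\alpha^n|H_k(X)\otimes\C)$ \cite{PutHom}.
\item For a Wieler solenoid there is a natural spectral sequence with $E^2_{pq}=H_p(G^u;K_q(\C))$ converging to $K_{p+q}(C^*_r(G^u))$ \cite{PY1}.
\item The groupoid $G^u$ is minimal and amenable \cite{PS}. For a Wieler solenoid, the nonzero unital corners of $C^*_r(G^u)\otimes\mathcal K$ are classifiable \cite{DS} and have a unique trace \cite{BM}. On $K_0$ the trace satisfies $\tau\circ\alpha=e^{h}\tau$, where $h$ is the entropy of $\phi$.
\end{enumerate}
By the classification theorem (see \cite{CGSTW}), two classifiable algebras with unique traces are stably isomorphic if and only if their $K$-groups are isomorphic in a way that preserves the trace on $K_0$ up to a positive scalar.

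\subsection{Stationary Groups}

We write $T(M)$ for the torsion subgroup of $M$.

\begin{lem}\label{lem:stat}
Stationary groups are closed under invariant subgroups, quotients and extensions. If $(M,\alpha)$ is stationary, then $T(M)$ is finite, and $(M,\alpha^n)\cong(T(M),\id)\oplus D(B)$ for some $n\geq1$ and some integer matrix $B$.
\begin{proof}
A stationary group is the same thing as a finitely generated $\Z[t,t^{-1}]$-module annihilated by a monic polynomial in $t$. The ring is Noetherian, so the first claim follows.

Thus $T(M)=\bigcup_n\alpha^{-n}L$ with $L$ finite. Since $\alpha$ permutes $L$, we get $T(M)=L$. A finite torsion subgroup is a direct summand. Its complements are parametrized by $\Hom(M/T(M),T(M))$, which is finite because $M$ has finite rank. So some power of $\alpha$ preserves a complement and fixes $T(M)$ pointwise. This complement is torsion-free and stationary, hence of the form $D(B)$.
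\end{proof}
\end{lem}

The next lemma is a form of Handelman's results \cite{Han1,Han2}. We include a proof because we need the size of the entries.

\begin{lem}\label{lem:pos}
Let $(M,\alpha)$ be torsion-free and stationary, with a simple eigenvalue $\lambda>1$ that exceeds the moduli of the others. Let $\tau\colon M\to\R$ be a nonzero homomorphism with $\tau\circ\alpha=\lambda\tau$. There is $\delta>0$ such that, for all large $n$, $(M,\alpha^n)\cong D(A_n)$ for an integer matrix $A_n$ whose entries are at least $\delta\lambda^n$. Under this isomorphism $\tau$ is positive on the positive cone.
\begin{proof}
Let $L$ be as in the definition of stationary, and let $v\in L\otimes\R$ be the $\lambda$-eigenvector with $\tau(v)=1$. Choose generators $g_1,\dots,g_r$ of $L$ with $\tau(g_i)>0$ whose cone contains $v$ in its interior. They define a surjection $q\colon\Z^r\to L$, and $v=q(w)$ for a real vector $w$ with positive entries. Choose a real linear section $s$ of $q$ with $s(v)=w$.

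The homomorphisms $s_n\colon L\to\Z^r$ with $qs_n=\alpha^n$ form a coset of $\Hom(L,\ker q)$. So we can choose $s_n$ within a bounded distance of $s\alpha^n$. Put $A_n=s_nq$. Its $(i,j)$ entry is $\lambda^nw_i\tau(g_j)+o(\lambda^n)$. The relations $A_n=s_nq$ and $\alpha^n=qs_n$ show that $q$ induces the required isomorphism.
\end{proof}
\end{lem}

\subsection{The Necessary Conditions}

\begin{prop}\label{prop:nec}
Let $(X,\phi)$ be an infinite mixing Smale space of entropy $h$. Then the groups $H_k(X)$ are stationary, almost all vanish, and $e^h$ is a dominant eigenvalue.
\begin{proof}
Putnam \cite{PutLift} showed that $X$ is an almost one-to-one factor of an irreducible shift of finite type by the composite of an $s$-resolving and a $u$-resolving map, in either order. As in \cite[Theorem 2.6.3]{PutHom}, the two intermediate spaces form an $s/u$-bijective pair $Y\to X\leftarrow Z$. Both maps are finite-to-one, and both are one-to-one over a dense $G_\delta$. Fix $x\in X$ with a single preimage under each.

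The fiber product $\Sigma_{l,m}$ of $l+1$ copies of $Y$ and $m+1$ copies of $Z$ over $X$ is a shift of finite type. By \cite[Chapter 5]{PutHom}, $H_*(X)$ is the homology of a double complex with finitely many nonzero terms. Its $(l,m)$ term has degree $l-m$. It is an invariant subquotient of the dimension group $D^s(\Sigma_{l,m})$ on which permutations of the copies of $Y$, and of the copies of $Z$, act by their sign. The $(0,0)$ term is all of $D^s(\Sigma_{0,0})$. Lemma \ref{lem:stat} now gives the first two claims.

The shift $\Sigma_{l,m}$ has entropy $h$. Every proper closed invariant subset of $X$ has entropy less than $h$, because the unique measure of maximal entropy has full support. So an irreducible component of $\Sigma_{l,m}$ of entropy $h$ maps onto $X$, and hence contains the unique point over $x$. There is therefore exactly one such component. The same argument applies to every power of $\phi$, so this component is mixing.

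It follows that $e^h$ is a simple eigenvalue on $D^s(\Sigma_{l,m})\otimes\R$ and exceeds the moduli of the others. The spectral projection sends the positive cone into a single half of the eigenline, and is nonzero on it. A permutation of coordinates preserves the positive cone and has finite order, so it fixes the eigenline pointwise. Hence $e^h$ does not occur in the $(l,m)$ term when $l+m>0$. It occurs exactly once in the whole complex, in degree zero, and so it survives to $H_0(X)$.
\end{proof}
\end{prop}

\section{Graphs of Correspondences}\label{sec:graphs}

By a {\bf complex} we mean a compact, connected, aspherical, piecewise Euclidean polyhedron, with its length metric and a base point $*$. A {\bf correspondence} from a complex $Y$ to a complex $Y'$ is a diagram
\[
Y\xleftarrow{\ \sigma\ }E\xrightarrow{\ \iota\ }Y',
\]
where $\sigma$ is a finite covering and $\iota$ multiplies lengths of paths by at most a constant $c<1$. Lengths in $E$ are lifted from $Y$, and $E$ need not be connected. The {\bf degree} is the number of sheets. The {\bf plain} correspondence has $E=Y$, $\sigma=\id$ and $\iota\equiv*$. We write $\sigma^!$ and $\sigma_!$ for the transfers in homology and cohomology.

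A {\bf graph of correspondences} is a finite primitive directed graph with the following data. Each vertex $v$ carries a complex $U_v$ and a flat torus $S_v$, either of which may be a point. Each edge $e\colon v\to w$ carries two correspondences
\[
U_w\xleftarrow{\ \sigma\ }U_e\xrightarrow{\ \iota\ }U_v,\qquad S_v\xleftarrow{\ \sigma\ }S_e\xrightarrow{\ \iota\ }S_w.
\]
An edge is plain if both correspondences are, and its degree is the product of their degrees. We fix one constant $c<1$ for all of them.

Let $X$ be the compact space of sequences $(e_n,u_n,s_n)_{n\in\Z}$ in which $(e_n)$ is a path in the graph, $u_n\in U_{e_n}$, $s_n\in S_{e_n}$, and
\begin{equation}\label{eq:rel}
\sigma(u_n)=\iota(u_{n+1}),\qquad \iota(s_n)=\sigma(s_{n+1}).
\end{equation}
Let $\phi$ be the left shift. Over any finite path we can solve \eqref{eq:rel} by choosing the $u_n$ backwards and the $s_n$ forwards. So $X$ is nonempty.

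Suppose that $(u_n)_{n\leq m}$ satisfies \eqref{eq:rel} and that $\gamma$ is a path starting at $\sigma(u_m)$. Alternately lifting through $\sigma$ and applying $\iota$ gives paths starting at the $u_n$, of length at most $c^{m-n}|\gamma|$. Their end points again satisfy \eqref{eq:rel}. We call this {\bf sliding} along $\gamma$. In the same way, a sequence $(s_n)_{n\geq m}$ can be slid along a path starting at $\sigma(s_m)$.

\begin{prop}\label{prop:smale}
The system $(X,\phi)$ is a mixing Smale space. If every $S_v$ is a point, it is a Wieler solenoid of dimension at most $\max_v\dim U_v$.
\begin{proof}
The maps $\sigma$ are isometries on small balls. So if two points have the same edges and uniformly close coordinates, then
\begin{equation}\label{eq:hyp}
d(u_n,u_n')\leq c\,d(u_{n+1},u'_{n+1}),\qquad d(s_{n+1},s'_{n+1})\leq c\,d(s_n,s'_n)
\end{equation}
for all $n$. This forces the points to be equal, so $\phi$ is expansive.

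Let $x$ and $y$ be close. Define $z$ by using the edges and $u$-coordinates of $x$ for $n\geq0$, and the edges and $s$-coordinates of $y$ for $n<0$. For the remaining coordinates, slide $(u_n(y))_{n<0}$ along a short path ending at $\iota(u_0(x))$, and slide $(s_n(x))_{n\geq0}$ along a short path ending at $\iota(s_{-1}(y))$. Then $z$ stays close to $x$ in forward time and to $y$ in backward time.

For mixing, fix $x,y\in X$ and a large $N$. For every large $l$ there is a path that agrees with that of $x$ up to time $N$, and with that of $\phi^{-l}y$ from time $l-N$ on. Use the $u$-coordinates of $\phi^{-l}y$ from time $l-N$ on, and continue them backwards to time $N+1$ in any way. Complete them by sliding $(u_n(x))_{n\leq N}$ along a path of length at most $\max_v\operatorname{diam}U_v$. Treat the $s$-coordinates symmetrically. The resulting point $z$ is close to $x$, and $\phi^lz$ is close to $y$, with errors that tend to zero as $N\to\infty$.

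Suppose that the $S_v$ are points. By \eqref{eq:hyp}, the points of a local stable set share their future. A given future has finitely many extensions to each finite past, so local stable sets are totally disconnected. Finally, $X$ is an inverse limit of spaces of finite words, each of which is a finite union of covers of the $U_v$.
\end{proof}
\end{prop}

\subsection{Homology and $K$-theory of the Unstable Groupoid}

Put $C=\bigoplus_vH_*(U_v)\otimes H^*(S_v)$, with $H_p\otimes H^q$ in degree $p-q$. An edge $e\colon v\to w$ defines the map $\iota_*\sigma^!\otimes\sigma_!\iota^*$ from the summand of $w$ to that of $v$. Let $\Theta\colon C\to C$ be the sum of these maps.

\begin{prop}\label{prop:compute}
Suppose that there is a plain edge from $v$ to $w$ for all vertices $v,w$. Then $H_*(X)\cong\varinjlim(C,\Theta)$, with $\alpha$ induced by $\Theta$. If moreover the $S_v$ are points and the groups $\pi_1(U_v)$ have the Haagerup property, then
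\[
K_*(C^*_r(G^u))\cong\varinjlim\Big(\bigoplus_vK_*(U_v),\ \sum_e\iota_*\sigma^!\Big).
\]
\begin{proof}
We first write $G^u$ as an inductive limit. Let $\PP_v$ be the space of pasts $(e_n,u_n,s_n)_{n<0}$ that end at $v$, and let $\Omega_v$ be the subspace on which $\sigma(u_{-1})=*$. Sliding the $u$-coordinates makes $\pi_v=\pi_1(U_v)$ act on $\Omega_v$. It identifies $\PP_v$ with the flat bundle $\widetilde U_v\times_{\pi_v}\Omega_v$, whose leaves are covering spaces of $U_v$. Put $\PP=\bigsqcup\PP_v$ and $\Omega=\bigsqcup\Omega_v$.

Let $F\colon\PP\to\PP$ delete the last term. It sends leaves to leaves and multiplies leafwise lengths by at most $c$. It is a local homeomorphism in the transverse direction, since each $S_e\to S_v$ is a covering. Also $F(\Omega)$ meets every leaf. Let $\G_n$ be the groupoid with unit space $\Omega$ whose arrows from $x$ to $y$ are the homotopy classes of leafwise paths from $F^nx$ to $F^ny$. It is \'etale and Morita equivalent to $\G_0=\bigsqcup\Omega_v\rtimes\pi_v$. The map $F$ gives functors $\G_n\to\G_{n+1}$ that are local homeomorphisms.

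Fix a plain loop. It determines a fixed point $p\in X$. For each $v$, fix a future that consists of a plain edge from $v$ to this loop, followed by the loop forever. A point of $X$ with these future edges is determined by its past, which is an arbitrary element of $\Omega_v$. This identifies $\Omega$ with a compact open subset of the stable class of $p$. By minimality, $G^u|_\Omega$ is Morita equivalent to $G^u$.

We claim that $G^u|_\Omega=\varinjlim\G_n$. If $F^nx$ and $F^ny$ lie on one leaf, then $x$ and $y$ are backward asymptotic. Conversely, suppose that they are backward asymptotic. In the distant past they have the same edges and close coordinates. There the $s$-coordinates agree, by \eqref{eq:hyp}, and the $u$-coordinates differ by sliding along a short path. So $F^nx$ and $F^ny$ lie on one leaf for large $n$. Next, a high power of $F$ makes any leafwise loop short, and hence null-homotopic. So the map $\varinjlim\G_n\to G^u|_\Omega$ is bijective. Holonomy along a leafwise path is unstable holonomy, so the map is also a local homeomorphism. This proves the claim. Under these identifications $\phi^{-1}$ corresponds to $F$.

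The Crainic--Moerdijk complex consists of compactly supported sections of sheaves on the spaces of composable strings, so it commutes with inductive limits along local homeomorphisms. By Morita invariance \cite{CM},
\[
H_*(X)\cong\varinjlim(H_*(\G_0),F_*).
\]

Now $H_*(\G_0)$ is the sum over $v$ of the hyperhomology of $\pi_v$ with coefficients in the cochains of $\Omega_v$; see \cite{DW}. For a path $\e$ of length $n$ from $v$ to $w$, let $U_\e$ and $S_\e$ be the spaces of solutions of \eqref{eq:rel} over $\e$. They are finite covers of $U_w$ and of $S_v$, respectively. For the path of length zero at $v$, take $U_v$ and $S_v$. The space $\Omega_w$ is the inverse limit, over $n$, of the disjoint unions of the spaces
\[
(\text{fiber of }U_\e\to U_w)\times S_\e,
\]
and $\pi_w$ acts only on the first factor. The spaces $U_\e$ are aspherical and the groups $H^*(S_\e)$ are free. Shapiro's lemma therefore gives
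\[
H_*(\G_0)\cong\varinjlim(C_n,a),\qquad C_n=\bigoplus_{|\e|=n}H_*(U_\e)\otimes H^*(S_\e).
\]
The map $a\colon C_n\to C_{n+1}$ adds a first edge. It is transfer on the first factor and pullback on the second. The map $F_*$ is induced by $b\colon C_{n+1}\to C_n$, which deletes the last edge. It is pushforward on the first factor and transfer on the second.

Transfer commutes with base change, so $ab=ba$. Moreover $C_0=C$, and $ba=\Theta$ on $C_0$. Since $b^nC_n\subseteq C_0$ and $b^na^n=\Theta^n$ on $C_0$, the map $\varinjlim(C,\Theta)\to H_*(X)$ is surjective and injective.

For $K$-theory, note that $\Omega$ is now totally disconnected. By amenability, $C^*_r(G^u|_\Omega)$ is the inductive limit of the full $C^*$-algebras $C^*(\G_n)$. Likewise $C^*(\G_0)$ is an inductive limit of algebras that are Morita equivalent to sums of full group $C^*$-algebras of the components of the $U_\e$. By Higson--Kasparov \cite{HK}, their $K$-theory is $\bigoplus_\e K_*(U_\e)$. Naturality of the assembly map identifies $a$ with the transfer, as in \cite{Deeley}, and $b$ with the pushforward. The previous paragraph now applies without change.
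\end{proof}
\end{prop}

\section{The Realization Theorems}\label{sec:real}

\subsection{The Desired Complex}

For $m\geq2$, let $\Gamma_m$ be the graph with two vertices $v_\pm$ joined by $m$ edges of length one. Let $\rho$ fix the vertices and permute the edges cyclically, and let $Y_m$ be the mapping torus of $\rho$. For example, $Y_2$ is the Klein bottle. The module $H_1(\Gamma_m)$ is the augmentation ideal of $\Z[\Z/m]$. It has no invariants, and its coinvariants are $\Z/m$. Hence
\[
H_1(Y_m)=\Z\oplus\Z/m,\qquad H_2(Y_m)=0.
\]

Let $W$ be a finite wedge of circles and complexes $Y_m$. Call an endomorphism of $H_1(W)$ {\bf allowed} if it preserves each of the cyclic torsion summands coming from the $Y_m$. The allowed endomorphisms form a group under addition.

\begin{lem}\label{lem:W}
Every allowed endomorphism of $H_1(W)$ equals $\iota_*\sigma^!$ for some correspondence from $W$ to itself.
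\begin{proof}
Disjoint union of correspondences adds the operators, and the plain correspondence gives zero.

Let $f\colon W\to\T$ and $\gamma\colon\T\to W$ be Lipschitz. Put $E=\{(w,z):f(w)=z^l\}$, $\sigma(w,z)=w$ and $\iota(w,z)=\gamma(z)$. For large $l$ this is a correspondence. The transfer of $z\mapsto z^l$ sends the generator of $H_1(\T)$ to the generator, so $\iota_*\sigma^!=\gamma_*f_*$. Sums of these give every endomorphism that vanishes on $T(H_1(W))$.

It remains to find, for each summand $Y_m$, an operator that is the identity on its torsion and zero on the other torsion summands. Since $W$ retracts onto $Y_m$ without increasing lengths, we may assume that $W=Y_m$.

Choose a $\rho$-invariant normal subgroup of finite index in $\pi_1(\Gamma_m,v_+)$ that contains no nontrivial element of length at most six. Let $p\colon\widetilde\Gamma\to\Gamma_m$ be the corresponding cover, with base vertex $o$. Then $\rho$ lifts to an automorphism $\tilde\rho$ of order $m$ that fixes $o$. The ball of radius two about $o$ is a tree with $m$ branches. Define $\kappa\colon\widetilde\Gamma\to\Gamma_m$ by sending a point at distance $r\leq2$ from $o$, in the $i$th branch, to the point at distance $r/2$ from $v_+$ on the $i$th edge. Send everything else to $v_-$.

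The map $\kappa$ is equivariant and at least halves lengths. A point near $v_+$ on the $i$th edge has exactly one preimage, which lies on the lift of that edge at $o$. So $\kappa_*p^!$ is the identity on $H_1(\Gamma_m)$.

Put $l=m+1$, so that $\tilde\rho^{\,l}=\tilde\rho$. Write $Y_m=(\Gamma_m\times\R)/\big((x,t+1)\sim(\rho x,t)\big)$, and define
\[
E=(\widetilde\Gamma\times\R)/\big((x,t+l)\sim(\tilde\rho x,t)\big),\qquad \sigma(x,t)=(px,t),\qquad\iota(x,t)=(\kappa x,t/l).
\]
This is a correspondence. The preimage of a fiber of $Y_m$ consists of $l$ copies of $\widetilde\Gamma$. So $\iota_*\sigma^!$ multiplies the torsion of $H_1(Y_m)$, which is carried by a fiber, by $l\equiv1\pmod m$.
\end{proof}
\end{lem}

Now let $U=W\times\T^a$ and $S=\T^b$, and number the factors $0,1,\dots,a+b$, starting with $W$. The K\"unneth formula gives
\[
H_*(U)\otimes H^*(S)=\bigoplus_{I\subseteq\{0,\dots,a+b\}}\HH_I,
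\]
where $\HH_I$ is the tensor product of the degree one groups of the factors in $I$. Thus $\HH_I\cong H_1(W)$ if $0\in I$, and $\HH_I\cong\Z$ otherwise. In the second case we call every endomorphism allowed. We consider loops at a vertex that carries $U$ and $S$.

\begin{lem}\label{lem:isolate}
Let $I\neq\emptyset$, and let $\beta$ be an allowed endomorphism of $\HH_I$. There is a finite family of loops whose operators add up to $\beta$ on $\HH_I$, and to zero on $\HH_J$ for all $J\neq\emptyset,I$.
\begin{proof}
We use induction on $|I|$. Apply Lemma \ref{lem:W} to each factor in $I$, realizing $\beta$ on the first of them and the identity on the others. For a circle of $S$ this works equally well, because $\sigma_!\iota^*$ is the transpose of $\iota_*\sigma^!$. Use the plain correspondence on each factor outside $I$, and take the product.

The operator of this loop preserves every $\HH_J$. It is $\beta$ on $\HH_I$, and it is zero on $\HH_J$ unless $J\subseteq I$. For $\emptyset\neq J\subsetneq I$ it is an allowed endomorphism of $\HH_J$. By induction we can add loops that cancel these terms.
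\end{proof}
\end{lem}

On $\HH_\emptyset=\Z$, the sum of the operators is the total degree of the family.

\subsection{The Range of Homology}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Condition (b) holds for $(\alpha_k)$ if and only if it holds for $(\alpha_k^n)$. So (a) implies (b) by Proposition \ref{prop:nec}.

Assume (b). The dominant eigenvalue $\lambda$ is real. After passing to a power, we may assume that $\lambda>1$. By Lemma \ref{lem:stat} we may also assume that $M_k=F_k\oplus D(B_k)$, with $F_k$ finite and fixed pointwise, and with $B_k$ of size $r_k$. Choose $\mu\in(1,\lambda)$ larger than the spectral radius of every $B_k$ with $k\neq0$.

Put $L_0=F_0$, and $L_k=F_k\oplus\Z^{r_k}$ for $k\neq0$. Choose $W$ so that each $L_k$ is a sum of some of the standard cyclic summands of $H_1(W)$. Choose $a$ and $b$ so that, whenever $L_k\neq0$, there is a set $I_k\ni0$ with $\HH_{I_k}$ in degree $k$. This is possible because a circle of $U$ raises the degree by one and a circle of $S$ lowers it by one.

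Let $\beta_{k,n}$ be the endomorphism of $\HH_{I_k}\cong H_1(W)$ that is the identity on $F_k$, is $B_k^n$ on $\Z^{r_k}$ when $k\neq0$, and is zero on the other summands. It is a sum of $O(\mu^n)$ terms from a fixed finite list of allowed endomorphisms, namely a projection and the matrix units with either sign. By Lemma \ref{lem:isolate}, there is a family of loops of total degree $d_n=O(\mu^n)$ whose operators add up to $\beta_{k,n}$ on each $\HH_{I_k}$, and to zero on every other $\HH_J$ with $J\neq\emptyset$.

Apply Lemma \ref{lem:pos} to $D(B_0)$. Since $\mu<\lambda$, we can fix $n$ so that every entry of $A_n$ exceeds $d_n$. Form a graph whose vertices are the indices of $A_n$. Place $U$ and $S$ at one vertex and points at the others. Attach the above loops to that vertex. Then add plain edges until the total degree of the edges from $v$ to $w$ is $(A_n)_{vw}$, for all $v,w$. At least one plain edge is added for each pair.

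A plain edge acts by zero outside $\bigoplus_vH_0(U_v)\otimes H^0(S_v)$. So $\Theta$ is the direct sum of $A_n$, the maps $\beta_{k,n}$, and zero. By Propositions \ref{prop:smale} and \ref{prop:compute}, $X$ is a mixing Smale space with $(H_k(X),\alpha)\cong(M_k,\alpha_k^n)$. It is infinite, since by the Lefschetz formula its periodic points grow exponentially.

If $M_0$ is torsion-free and $M_k=0$ for $k<0$, then $L_k=0$ for $k\leq0$. We may then take $b=0$, and $X$ is a Wieler solenoid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The conditions are necessary by Proposition \ref{prop:nec} and Lemmas \ref{lem:stat} and \ref{lem:pos}. Conversely, put $\alpha_k=\id\oplus B_k$ for $k\neq0$, and $\alpha_0=\id\oplus B_0^l$. For large $l$ this family has a dominant eigenvalue, so Theorem \ref{thm:hom} applies.
\end{proof}

\subsection{The Range of the $C^*$-algebras}

\begin{proof}[Proof of Theorem \ref{thm:K}]
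Let $X$ be an infinite mixing Wieler solenoid of entropy $h$. By Item (2) of Section \ref{sec:smale} and Proposition \ref{prop:nec}, $K_*(C^*_r(G^u))$ has a finite invariant filtration whose quotients are subquotients of the $H_k(X)$. So it is stationary. The eigenvalue $e^h$ occurs once on the $E^2$-page (modulo Bott periodicity), in even degree, and no differential can cancel it. It is therefore simple on $K_0$ and exceeds the moduli of the others. By Item (3), the trace is unique and is an eigenfunctional for $e^h$. Lemmas \ref{lem:stat} and \ref{lem:pos} now give the stated conditions.

Conversely, suppose that $A$ satisfies them. Apply the construction in the proof of Theorem \ref{thm:hom} to
\[
M_0=D(B_0),\qquad M_1=K_1(A),\qquad M_2=F_0,
\]
with all other groups zero and with automorphisms chosen as in Corollary \ref{cor:groups}. Use $\tau$ in Lemma \ref{lem:pos}. We can take $U=W\times\T$ and let $S$ be a point, so $X$ is a Wieler solenoid of dimension at most three. The group $\pi_1(Y_m)$ is virtually the product of a free group and $\Z$. The Haagerup property passes to finite extensions, free products and direct products, so $\pi_1(U)$ has it. Hence Proposition \ref{prop:compute} computes the $K$-theory.

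For a complex of dimension at most three, the Atiyah--Hirzebruch spectral sequence gives exact sequences
\[
0\to H_0\to K_0\to H_2\to0,\qquad 0\to H_1\to K_1\to H_3\to0,
\]
the first of which splits. They are natural for stable maps, and in particular for transfers. Passing to the limit gives $K_1(C^*_r(G^u))\cong M_1$ and
\[
0\to M_0\to K_0(C^*_r(G^u))\to M_2\to0.
\]
The subgroup $F_0\subseteq H_2(U)$ lifts to $K_0(U)$ and maps isomorphically onto $M_2$. So this sequence splits as well. This proves that $G^u$ satisfies the HK-conjecture and has the $K$-theory of $A$.

The standard basis vectors at each stage of $M_0=D(A_n)$ are classes of nonempty compact open sets, so the trace is positive on them. Since $A_n$ is primitive, $D(A_n)$ has only one positive functional up to scaling. So the trace is a positive multiple of $\tau$. The classification theorem completes the proof.
\end{proof}

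\section{Zeta Functions}\label{sec:zeta}

For a polynomial $f=\prod_i(1-\lambda_it)$, the {\bf net traces} of $f$ are the M\"obius transform of the sequence of power sums $\sum_i\lambda_i^n$. If $f=\det(I-tG)$ for a graph $G$, the $n$th net trace is the number of points of least period $n$ in the edge shift. We use three theorems from symbolic dynamics.

\begin{enumerate}
\item (Kim--Ormes--Roush \cite{KOR}) Suppose that $f\in\Z[t]$ has constant term one and nonnegative net traces, and that $\lambda_1>|\lambda_i|$ for $i\neq1$. Then $f=\det(I-tG)$ for a primitive graph $G$.
\item (Krieger; see \cite[Section 10.1]{LM}) An irreducible shift of finite type embeds in a mixing one if it has smaller entropy and at most as many points of each least period.
\item (Nasu's Masking Lemma; see \cite[Section 10.2]{LM}) If the edge shift of an irreducible graph $H$ embeds in that of $G$, then the latter is conjugate to the edge shift of a graph that contains $H$ as a subgraph.
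\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
The conditions are necessary by the Lefschetz formula and Proposition \ref{prop:nec}.

Assume (a) and (b). By Fatou's lemma on rational power series with integer coefficients, $\zeta=q/p$ for coprime $p,q\in\Z[t]$ with constant term one. By (b), $\lambda$ is a simple reciprocal root of $p$. After increasing $\mu$ slightly, all other reciprocal roots of $p$ and $q$ have modulus less than $\mu$. If $q=1$ we are done by (1), so suppose that $d=\deg q\geq1$. Fix $\nu\in(\mu,\lambda)$.

Let $N$ be large, and let $r$ be the sum of the terms of degree less than $N$ in the power series $1/q$. Then
\[
qr=1-\sum_{j=N}^{N+d-1}b_jt^j,\qquad b_j=O(\mu^N).
\]
Let $l$ be the largest $j$ with $b_j\neq0$. Let $H$ be the graph with vertices $0,\dots,l-1$, with one edge $i\to i+1$ for each $i<l-1$, and with $2|b_j|$ edges $j-1\to0$ for each $j$. Let $B$ be its adjacency matrix with $2|b_j|$ replaced by $b_j$. Then $\det(I-tB)=qr$.

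For large $N$ we have $\sum_j2|b_j|\nu^{-j}<1$, so $H$ has spectral radius less than $\nu$. Hence so does $B$, and
\[
|\Tr B^n|\leq\Tr H^n\leq(N+d)\nu^n,\qquad \Tr H^n=0\quad\text{for }n<N.
\]
Since $\zeta=qr/pr$, the power sums of $pr$ are $N_n+\Tr B^n$. For $n<N$, the $n$th net trace of $pr$ is $no_n\geq0$. For $n\geq N$ it is at least $\lambda^n/2-n(N+d)\nu^n$, which exceeds $\Tr H^n$ once $N$ is large. By (1), (2) and (3), there is a primitive graph $G$ that contains $H$ and satisfies $\Tr G^n=N_n+\Tr B^n$.

We turn $G$ into a graph of correspondences in which every $S_v$ is a point. At the vertex $i$ of $H$ place a copy of $\T$ of length $\ell_i$, where $1=\ell_0<\dots<\ell_{l-1}<2$. Place points at the other vertices. Give each edge $i\to i+1$ of $H$ the maps $\sigma=\iota=\id_\T$. Merge the edges $j-1\to0$ of $H$ in pairs, and give each of the resulting $|b_j|$ edges the maps
\[
\sigma(z)=z^2,\qquad\iota(z)=z^{\operatorname{sign}b_j}.
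\]
The choice of lengths makes each $\iota$ a contraction. Make the remaining edges of $G$ plain. By Proposition \ref{prop:smale} we obtain a mixing Wieler solenoid $X$ of dimension at most one.

We count the fixed points of $\phi^n$ over a closed path of length $n$. Let $m$ be the product of the degrees of its edges. If the path contains a plain edge, we can solve \eqref{eq:rel} backwards from that edge, and there are exactly $m$ solutions. Otherwise the fixed points correspond to the solutions of $z^{\varepsilon m}=z$, where $\varepsilon$ is the product of the signs along the path. There are $m-\varepsilon$ of these. Summing over all closed paths gives $\Tr G^n-\Tr B^n=N_n$.
\end{proof}

\section{Smooth Models}\label{sec:smooth}

Every locally maximal hyperbolic set is a Smale space. We prove the converse, for which we do not know a reference. The argument is an equivariant version of Assouad's embedding \cite{Assouad}, followed by Whitney extension. It shows that the results above remain true with ``locally maximal hyperbolic set'' in place of ``Smale space''.

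\begin{thm}
Every Smale space is topologically conjugate to a locally maximal hyperbolic set of a $C^\infty$ diffeomorphism between open subsets of a Euclidean space.
\begin{proof}
By Fathi \cite{Fathi}, there are a compatible metric $d$, for which $\phi^{\pm1}$ are Lipschitz, and constants $\kappa>1$ and $\epsilon>0$ with
\[
\max\{d(\phi x,\phi y),d(\phi^{-1}x,\phi^{-1}y)\}\geq\min\{\kappa\,d(x,y),\epsilon\}.
\]
For $x\neq y$, let $n=n(x,y)$ be the least $|j|$ with $d(\phi^jx,\phi^jy)\geq\epsilon$. Iterating the inequality gives
\begin{equation}\label{eq:fathi}
d(\phi^jx,\phi^jy)\leq c_1\kappa^{-(n-|j|)}\qquad\text{for }|j|\leq n,
\end{equation}
with $c_1$ independent of $x$ and $y$.

Using distances to a finite net, choose a Lipschitz map $f\colon X\to\R^m$ with $|f(x)-f(y)|\geq1$ whenever $d(x,y)\geq\epsilon$. Fix $\theta\in(\kappa^{-1},1)$ and an integer $l$. Let $(e_j)_{j\in\Z/l}$ be the standard basis of $\R^l$, and define $\psi=(\psi^+,\psi^-)$ by
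\[
\psi^\pm(x)=\sum_{j\geq0}\theta^jf(\phi^{\pm j}x)\otimes e_j\in\R^m\otimes\R^l.
\]
Suppose that $x$ and $y$ first separate at time $\pm n$. By \eqref{eq:fathi}, the $e_n$-component of $\psi^\pm(x)-\psi^\pm(y)$ has norm at least
\[
\theta^n\Big(1-c_2\sum_{i\geq1}\theta^{il}-c_2\sum_{i\geq1}(\theta\kappa)^{-il}\Big),
\]
with $c_2$ independent of $l$. Fix $l$ so that this is at least $\theta^n/2$. Then $\psi$ is an embedding, and
\[
d(x,y)\leq c_3|\psi(x)-\psi(y)|^\beta,\qquad\text{where }\beta=\log\kappa/\log\theta^{-1}>1.
\]

Let $R$ be the cyclic shift $e_j\mapsto e_{j+1}$, and let $\Lambda=\theta^{-1}R^{-1}\oplus\theta R$. This is a hyperbolic linear map. Directly from the definition, $\psi\circ\phi=\Lambda\psi+g$, where
\[
g(x)=\big(-\theta^{-1}f(x)\otimes e_{-1},\ f(\phi x)\otimes e_0\big).
\]
The map $g$ is Lipschitz, so $g\circ\psi^{-1}$ is H\"older of exponent $\beta>1$ on $\psi(X)$. By Whitney's extension theorem it extends to a $C^1$ map $\Phi$ whose derivative vanishes on $\psi(X)$.

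The map $\Lambda+\Phi$ restricts on $\psi(X)$ to a conjugate of $\phi$, and has derivative $\Lambda$ there. So it is a diffeomorphism on a neighborhood of $\psi(X)$, and $\psi(X)$ is a hyperbolic set. By structural stability \cite[Section 18.2]{KH}, a $C^1$-close $C^\infty$ map has a hyperbolic set conjugate to $X$. The defining property of a Smale space says that this set contains the intersection of the local stable and unstable manifolds of any two of its nearby points. It is therefore locally maximal \cite[Section 18.4]{KH}.
\end{proof}
\end{thm}

\end{document}
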